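\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\w}{\omega}
\newcommand{\io}{\in\omega}
\newcommand{\seq}[2]{\langle#1\colon\ #2\rangle}

\begin{document}

\title[Generic minimal extensions]{Generic minimal extensions and the Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
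Sobota and Zdomskyy proved that the Diamond Principle $\Diamond$ implies the existence of a minimally generated Boolean algebra with the Nikodym property. We give a short, self-contained proof of this theorem. The construction involves no measures: it produces an algebra whose maximal ideals satisfy a form of the Baire category theorem, and an elementary estimate shows that every such algebra has the Nikodym property. Adding countably many atoms then gives a minimally generated algebra which lacks the Nikodym property although its Stone space is an Efimov space.
\end{abstract}

\subjclass[2020]{Primary: 06E15, 28A33, 03E75. Secondary: 28E15, 03E35.}
\keywords{minimally generated Boolean algebras, Nikodym property, Efimov spaces, Baire category, Diamond Principle}

\maketitle

\section{Introduction}

The \textit{Efimov problem} concerns the existence of infinite compact spaces having no non-trivial convergent sequences and no subspaces homeomorphic to $\beta\w$. Several consistent examples of such \textit{Efimov spaces} are built by a transfinite process in which one point is doubled at each step. This was done by Fedorchuk \cite{Fed76} under the Diamond Principle $\Diamond$, by Dow and Pichardo-Mendoza \cite{DPM09} under the Continuum Hypothesis, and by Dow and Shelah \cite{DS13} under Martin's axiom.

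The algebras of clopen subsets of these spaces are \textit{minimally generated} in the sense of Koppelberg \cite{Kop88,Kop89} (see Definition \ref{def:min_gen}). Minimally generated algebras are small in many respects. For instance, $\beta\w$ does not embed into their Stone spaces, and all measures on them have countable Maharam type (Koppelberg \cite{Kop89}, Borodulin-Nadzieja \cite{PBN07}). Nevertheless, Sobota and Zdomskyy \cite[Theorem 3.1]{SZ21} showed that under $\Diamond$ such an algebra can have the following property, established for $\sigma$-complete algebras by Nikodym \cite{Nik33} and Darst \cite{Dar67}.

\begin{definition}\label{def:nikodym}
A sequence $\seq{\mu_n}{n\io}$ of bounded finitely additive signed measures on a Boolean algebra $\aA$ is \textit{anti-Nikodym} if $\sup_n|\mu_n(a)|<\infty$ for each $a\in\aA$, but $\sup_n\|\mu_n\|=\infty$. An algebra carrying no such sequence has \textit{the Nikodym property}.
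\end{definition}

In this paper we give a simpler proof of their theorem (Theorem \ref{thm:main}). The original argument, which is the only earlier one we know, builds an inverse system of subspaces of the cubes $2^\alpha$ and uses $\Diamond$ to predict sequences of measures together with their variations. At each step it extracts a convergent antichain and thins it out for a gliding hump estimate. The main obstacle is the mass that the measures may place over the point being doubled. It is overcome by choosing the antichains coherently at stationarily many steps and using an almost disjoint family to obtain a boundary which is null for the Radon extensions of all the measures.

Our proof needs none of these devices. Given an anti-Nikodym sequence, we fix a maximal ideal $J$ outside of which the variations are unbounded, and show that the sequence is unbounded on every sufficiently generic element of $J$ (Lemma \ref{lem:generic_nikodym}). It remains to put generic elements into every maximal ideal, and this task has nothing to do with measures. We use $\Diamond$ to predict countably many dense sets and adjoin an element $b$ such that \textit{both $b$ and its complement} are generic for them. One of the two ends up in $J$, so the mass at the doubled point never has to be estimated.

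Several ingredients are borrowed. The plan of making $\w_1$ minimal extensions guided by $\Diamond$ is that of \cite{Fed76} and \cite{SZ21}. The partial order of disjoint pairs in a maximal ideal, and the fact that it adds a minimal extension, come from Koszmider \cite{Kos99}; forcing of this type appears already in Baumgartner and Komj\'ath \cite{BK81}. Lemma \ref{lem:generic_nikodym} is modelled on the classical category proof of Nikodym's theorem (see \cite[IV.9.8]{DS58}), a method going back to Saks \cite{Sak33}. The ideal $J$ is dual to a Nikodym concentration point as in Sobota \cite{Sob19}, and other local conditions implying the Nikodym property were studied by Aizpuru \cite{Aiz96}. What we add is the condition in Definition \ref{def:generic}, which joins these ideas, and the resulting proof. It occupies Sections \ref{sec:prelim} and \ref{sec:first} and relies only on textbook facts.

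\section{Preliminaries}\label{sec:prelim}

For clubs, stationary sets and $\Diamond$ we refer to Kunen \cite{Kun80}. An increasing transfinite sequence of sets is \textit{continuous} if each term with a limit index is the union of the preceding ones. Repetitions are allowed.

Boolean operations are written $\wedge$, $\vee$, $\sm$, $\triangle$ and $a^c$. The free algebra on countably many generators is denoted by $Fr(\w)$, and the Stone space of $\aA$ by $St(\aA)$. If $\bB$ is a subalgebra of $\cC$ and $b\in\cC$, then $\bB(b)$ is the subalgebra generated by $\bB\cup\{b\}$. Recall that a maximal ideal contains at least one of any two disjoint elements.

\textit{Measures} are real-valued, finitely additive and bounded. The variation $|\mu|$ of a measure $\mu$ is a non-negative measure such that $\|\mu\|=|\mu|(1)$ and, for every $a$,
\[|\mu(a)|\le|\mu|(a)\le2\sup\big\{|\mu(x)|\colon\ x\le a\big\}.\]

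\subsection{Minimally generated Boolean algebras}

We use the same definition as \cite{SZ21}.

\begin{definition}\label{def:min_gen}
An extension $\bB\sub\cC$ of Boolean algebras is \textit{minimal} if no subalgebra lies strictly between $\bB$ and $\cC$. An algebra $\aA$ is \textit{minimally generated} if it is the last term of a continuous increasing sequence $\seq{\aA_\alpha}{\alpha\le\delta}$ of subalgebras in which $\aA_0\cong Fr(\w)$ and all the extensions $\aA_\alpha\sub\aA_{\alpha+1}$ are minimal.
\end{definition}

The following criterion is well known (cf. \cite{Kop89}).

\begin{lemma}\label{lem:minimal}
Let $\bB$ be a subalgebra of $\cC$, let $J$ be a maximal ideal of $\bB$, and let $b\in\cC$. If $a\wedge b\in\bB$ for every $a\in J$, then $\bB(b)$ is a minimal extension of $\bB$.
\end{lemma}
\begin{proof}
Each element of $\bB(b)$ can be written as $x\triangle(a\wedge b)$ with $x,a\in\bB$. If $a\in J$, this element lies in $\bB$. Otherwise $a^c\in J$, and the element equals $y\triangle b$, where $y=x\triangle(a^c\wedge b)\in\bB$. Thus any element of $\bB(b)\sm\bB$ generates $b$ over $\bB$.
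\end{proof}

\subsection{Generic elements and anti-Nikodym sequences}

For a maximal ideal $J$ of a Boolean algebra put
\[P(J)=\big\{(p,q)\in J\times J\colon\ p\wedge q=0\big\}.\]
A pair $(p',q')$ \textit{extends} $(p,q)$ if $p\le p'$ and $q\le q'$. A set $D\sub P(J)$ is \textit{dense} if every pair in $P(J)$ has an extension in $D$. An element $b$ \textit{separates} $(p,q)$ if $p\le b\le q^c$, and it \textit{meets} a set of pairs if it separates some member of that set.

\begin{definition}\label{def:generic}
A Boolean algebra $\aA$ is \textit{locally generic} if for every maximal ideal $J$ of $\aA$ and all dense sets $D_k\sub P(J)$, $k\io$, there is $b\in J$ which meets every $D_k$.
\end{definition}

The next lemma contains all the measure theory we need.

\begin{lemma}\label{lem:generic_nikodym}
Every locally generic Boolean algebra $\aA$ has the Nikodym property.
\end{lemma}
\begin{proof}
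Suppose that $\seq{\mu_n}{n\io}$ is an anti-Nikodym sequence on $\aA$. Then $\varphi(a)=\sup_n|\mu_n(a)|$ is finite for every $a\in\aA$, and the ideal $\{a\in\aA\colon\ \sup_n|\mu_n|(a)<\infty\}$ is proper. Extend it to a maximal ideal $J$, and for $k\io$ put
\[D_k=\big\{(p,q)\in P(J)\colon\ \varphi(b)>k\text{ for every }b\in J\text{ separating }(p,q)\big\}.\]
An element $b\in J$ meeting every $D_k$ would have $\varphi(b)=\infty$. Hence, to reach a contradiction, it is enough to show that each $D_k$ is dense.

Fix $k\io$ and $(p,q)\in P(J)$. The element $u=(p\vee q)^c$ is not in $J$, so $\sup_n|\mu_n|(u)=\infty$. Choose $n\io$ and $a\le u$ with
\[|\mu_n(a)|>k+1+\varphi(p)+\varphi(u).\]
Both $|\mu_n(a)|$ and $|\mu_n(u\sm a)|$ exceed $k+1+\varphi(p)$, and one of the elements $a$, $u\sm a$ belongs to $J$. Let $p'$ be the join of that element with $p$. Then
\[p'\in J,\qquad p'\wedge q=0,\qquad|\mu_n(p')|>k+1.\]
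As $\mu_n$ is bounded, there is $d\in J$ with $|\mu_n|(d)>\sup_{x\in J}|\mu_n|(x)-1$. Enlarging $d$, we may assume that $d\ge p'\vee q$. Put $q'=d\sm p'$, so that $(p',q')\in P(J)$ extends $(p,q)$.

Let $b\in J$ separate $(p',q')$. Then $b\wedge d=p'$, and since $b\vee d\in J$, we have
\[|\mu_n|(b\sm d)=|\mu_n|(b\vee d)-|\mu_n|(d)<1.\]
Therefore $\varphi(b)\ge|\mu_n(p')|-|\mu_n|(b\sm d)>k$, which shows that $(p',q')\in D_k$.
\end{proof}

\subsection{The Diamond Principle $\Diamond$}

The principle asserts that there are sets $S_\alpha\sub\alpha$, $\alpha<\w_1$, such that $\{\alpha\colon\ S\cap\alpha=S_\alpha\}$ is stationary for every $S\sub\w_1$. It implies $2^{\w}=\w_1$. We use it in the following standard form.

\begin{lemma}\label{lem:diamond}
Assume $\Diamond$ and let $|H|=\w_1$. There are sets $S_\alpha\sub H$, $\alpha<\w_1$, such that for every continuous increasing sequence $\seq{H_\alpha}{\alpha<\w_1}$ of countable subsets of $H$ and every $S\sub\bigcup_{\alpha<\w_1}H_\alpha$, the set $\{\alpha\colon\ S\cap H_\alpha=S_\alpha\}$ is stationary.
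\end{lemma}
\begin{proof}
Identify $H$ with $\w_1$ and take the sets $S_\alpha$ given by $\Diamond$. The sequences $\seq{S\cap H_\alpha}{\alpha<\w_1}$ and $\seq{S\cap\alpha}{\alpha<\w_1}$ are continuous and increasing, consist of countable sets, and have the same union. Hence they agree on a club.
\end{proof}

\section{The first example}\label{sec:first}

We can now prove the theorem of Sobota and Zdomskyy.

\begin{theorem}\label{thm:main}
If $\Diamond$ holds, then there is a minimally generated Boolean algebra $\aA$ which is locally generic, and hence has the Nikodym property.
\end{theorem}
\begin{proof}
Let $\C$ be the completion of $Fr(\w)$. Every element of $\C$ is the supremum of a subset of $Fr(\w)$, so $|\C|=\w_1$. Fix sets $S_\alpha$ as in Lemma \ref{lem:diamond} for $H=\w\times\C\times\C$, and write
\[S_\alpha(k)=\big\{(p,q)\colon\ (k,p,q)\in S_\alpha\big\}.\]

We define subalgebras $\aA_\alpha$ of $\C$ for $\alpha\le\w_1$, starting with $\aA_0=Fr(\w)$ and taking unions at limit steps. Given $\aA_\alpha$, we ask whether there is $b\in\C$ such that
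\begin{enumerate}[(a)]
\item $\aA_\alpha(b)$ is a minimal extension of $\aA_\alpha$, and
\item both $b$ and $b^c$ meet $S_\alpha(k)$ for every $k\io$.
\end{enumerate}
If so, we choose such an element $b_\alpha$ and put $\aA_{\alpha+1}=\aA_\alpha(b_\alpha)$. If not, we put $\aA_{\alpha+1}=\aA_\alpha$. The algebra $\aA=\aA_{\w_1}$ is minimally generated, and $\aA_\alpha$ is countable for every $\alpha<\w_1$.

\medskip

To see that $\aA$ is locally generic, fix a maximal ideal $J$ of $\aA$ and dense sets $D_k\sub P(J)$, $k\io$. For $\alpha<\w_1$ let $J_\alpha=J\cap\aA_\alpha$, which is a maximal ideal of $\aA_\alpha$. Choose functions $g_k\colon P(J)\to D_k$ sending each pair to one of its extensions. The countable sets $P(J_\alpha)$ form a continuous increasing sequence with union $P(J)$, so for club many $\alpha$ the set $P(J_\alpha)$ is closed under all the $g_k$. Applying Lemma \ref{lem:diamond} to
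\[H_\alpha=\w\times P(J_\alpha)\quad\text{and}\quad S=\big\{(k,p,q)\colon\ k\io,\ (p,q)\in D_k\big\},\]
we find $\alpha$ in this club with $S_\alpha=S\cap H_\alpha$. Thus for every $k\io$ the set $S_\alpha(k)=D_k\cap P(J_\alpha)$ is dense in $P(J_\alpha)$.

We claim that at step $\alpha$ some $b\in\C$ satisfies (a) and (b). Enumerate $J_\alpha=\{a_k\colon\ k\io\}$ and define pairs $(p_k,q_k)\in P(J_\alpha)$, each extending the previous one, as follows. Let $(p_0,q_0)=(0,0)$. Given $(p_k,q_k)$, use density twice:
\begin{itemize}
\item extend $\big(p_k,\ q_k\vee(a_k\sm p_k)\big)$ to a pair $(p_k',q_k')\in S_\alpha(k)$;
\item extend the reversed pair $(q_k',p_k')$ to a pair $(q_{k+1},p_{k+1})\in S_\alpha(k)$.
\end{itemize}
Put $b=\bigvee_{k\io}p_k$, computed in $\C$. Since $p_j\wedge q_k=0$ for all $j,k\io$, we have $p_k\le b\le q_k^c$ for every $k$. Hence $b$ separates $(p_k',q_k')$ and $b^c$ separates $(q_{k+1},p_{k+1})$, which gives (b). Moreover, $a_k\le p_{k+1}\vee q_{k+1}$, so $a_k\wedge b=a_k\wedge p_{k+1}\in\aA_\alpha$, and (a) follows from Lemma \ref{lem:minimal}. This proves the claim.

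Consequently, an element $b_\alpha\in\aA$ was chosen at step $\alpha$. By (b) and the inclusions $S_\alpha(k)\sub D_k$, both $b_\alpha$ and $b_\alpha^c$ meet every $D_k$, and one of them belongs to $J$. So $\aA$ is locally generic, and by Lemma \ref{lem:generic_nikodym} it has the Nikodym property.
\end{proof}

\section{Consequences}\label{sec:consequences}

Let $\aA$ be the algebra just constructed. It shares the further features of the example in \cite{SZ21}.

\begin{corollary}\label{cor:efimov}
The algebra $\aA$ is atomless, has size $\w_1$, and its Stone space is an Efimov space.
\end{corollary}
\begin{proof}
The atomless algebra $Fr(\w)$ is dense in $\aA$, so $\aA$ is atomless. If a non-trivial sequence $\seq{x_n}{n\io}$ converged to $x$ in $St(\aA)$, then the measures $n(\delta_{x_n}-\delta_x)$ would form an anti-Nikodym sequence. Hence there is no such sequence. In particular, $St(\aA)$ is not metrizable, so $|\aA|=\w_1$. Finally, $\beta\w$ does not embed into the Stone space of any minimally generated algebra \cite{Kop89,PBN07}.
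\end{proof}

The corollaries in \cite[Section 4]{SZ21} use only the Nikodym property and minimal generation in at most $\w_1$ steps, so they apply to $\aA$ unchanged. Thus all non-atomic Radon probability measures on $St(\aA)$ are uniformly regular \cite[Lemma 4.1]{DP07}, and all Radon probability measures on it have countable Maharam type \cite[Theorem 4.9]{PBN07}. Also, $\aA$ has no uncountable independent subfamily \cite[Corollary 4.10]{PBN07} and fails the Grothendieck property \cite[Corollary 9.11]{KSZ20}.

\section{The second example}

A separate construction in \cite[Theorem 5.5]{SZ21} shows that, for minimally generated algebras, having an Efimov Stone space does not imply the Nikodym property. This conclusion can be deduced from the first example by duplicating countably many points, in the manner of the Alexandroff duplicate and of an example of Schachermayer \cite{Sch82}. The algebra in \cite{SZ21} is in addition atomless and contained in a prescribed algebra of Borel subsets of $2^\w$; we do not recover these two features.

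\begin{theorem}\label{thm:second}
If $\Diamond$ holds, then there is a minimally generated Boolean algebra $\bB$ without the Nikodym property such that $St(\bB)$ is an Efimov space.
\end{theorem}
\begin{proof}
Take $\aA$ from Theorem \ref{thm:main}, choose distinct ultrafilters $x_n\in St(\aA)$, $n\io$, and put $h(a)=\{n\io\colon\ a\in x_n\}$. Let
\[\bB=\big\{(a,s)\in\aA\times\mathcal{P}(\w)\colon\ s\triangle h(a)\text{ is finite}\big\},\]
and identify $a\in\aA$ with $(a,h(a))$. Then $\bB$ is generated by $\aA$ and the atoms $z_n=(0,\{n\})$. Adjoining $z_n$ to any subalgebra is a minimal extension, by Lemma \ref{lem:minimal} applied to the ideal of its elements disjoint from $z_n$. Hence $\bB$ is minimally generated, and so $St(\bB)$ contains no copy of $\beta\w$.

An ultrafilter on $\bB$ containing $z_n$ is principal and restricts to $x_n$, while one containing no $z_n$ is determined by its restriction to $\aA$. So the restriction map $St(\bB)\to St(\aA)$ is at most two-to-one. It would therefore send a non-trivial convergent sequence to a convergent sequence with infinite range, which is impossible by Corollary \ref{cor:efimov}. Thus $St(\bB)$ is an Efimov space.

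Finally, define measures on $\bB$ by $\mu_n(a,s)=n\big(\chi_s(n)-\chi_{h(a)}(n)\big)$, where $\chi$ denotes the characteristic function. On each element of $\bB$ all but finitely many of them vanish, yet $\mu_n(z_n)=n$. Hence they form an anti-Nikodym sequence.
\end{proof}

\section{Open questions}

Sobota and Zdomskyy \cite[Question 6.1]{SZ21} ask whether their theorem holds under the Continuum Hypothesis or Martin's axiom. Our proof does not decide this, since it uses $\Diamond$ to predict the dense sets. By Lemma \ref{lem:generic_nikodym}, it would suffice to answer positively the following question, in which no measures occur.

\begin{question}
Does the Continuum Hypothesis, or Martin's axiom, imply that some minimally generated Boolean algebra is locally generic?
\end{question}

\end{document}
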